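\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=28mm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\mean}[1]{\langle #1\rangle_\Omega}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Cahn--Hilliard--Swift--Hohenberg system with singular potentials:\\
Defect measures and the sharp deep quench rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

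\begin{document}
\maketitle

\begin{abstract}
\noindent
Garcke, Lam, N\"urnberg and Signori proved that the Cahn--Hilliard--Swift--Hohenberg system with a logarithmic or obstacle potential is well posed when its Swift--Hohenberg part is relaxed to a variational inequality. We determine which equation these solutions satisfy. The full gradient of the logarithmic potential is square integrable, uniformly in the temperature $\theta$, and the system holds up to a defect measure carried by a set of Hausdorff dimension smaller than that of the domain. The defect cannot be removed. It is present for an open and dense set of initial data, and in a pattern forming regime it persists for all large times. Well-posedness is obtained on Lipschitz domains and for all measurable initial data obeying the physical constraints. We also improve the deep quench rate from $\theta^{1/2}$ to $\theta|\ln\theta|$ and show that this rate is optimal.
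\end{abstract}

\section{Introduction}

A mixture of two polymers and a solvent can form patterns on two scales at once. Phase separation of Cahn--Hilliard type creates large domains, and an instability of Swift--Hohenberg type fills them with stripes or dots. A model coupling these mechanisms was proposed by Mart\'inez-Agust\'in et al.~\cite{Martinez}. Garcke, Lam, N\"urnberg and Signori \cite{GLNS} equipped it with singular potentials, which keep the volume fractions in their physical range. Their model is the subject of this paper.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain. The unknown $u=(\phi,\psi)$ determines the three volume fractions
\[
p_1(u)=\tfrac12(1-\psi+\phi),\qquad p_2(u)=\tfrac12(1-\psi-\phi),\qquad p_3(u)=\psi,
\]
and has to lie in the triangle $\cK=\{u\in\R^2: p_1(u),p_2(u),p_3(u)\ge0\}$. For constants $\eps,\lambda>0$ and $\omega,\sigma\in\R$, the free energy is
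\begin{equation}\label{energy}
E(u)=\int_\Omega \frac\eps2|\nabla\phi|^2+\frac\lambda2|(\Delta+\omega^2)(\psi-\tfrac12)|^2+\sigma\phi\Delta\psi+F_0(u)+F_1(u)\,dx .
\end{equation}
Its convex part is
\begin{equation}\label{F0}
F_0(u)=\theta\sum_{i=1}^3p_i(u)\ln p_i(u)\quad\text{on }\cK,\qquad F_0=+\infty\quad\text{outside }\cK .
\end{equation}
This is the logarithmic potential if $\theta>0$ (the prefactor is written $\theta/2$ in \cite{GLNS}) and the obstacle potential if $\theta=0$. The standard example of the regular part is
\begin{equation}\label{poly}
F_1(u)=-\frac\alpha2\phi^2-\frac g3(\psi-\tfrac12)^3-\frac\gamma2(\psi-\tfrac12)^2+\frac\delta2\phi^2(\psi-\tfrac12).
\end{equation}
With $F=F_0+F_1$, the system reads
\begin{subequations}\label{CHSH}
\begin{align}
\pd_t\phi&=\Delta\mu, & \mu&=-\eps\Delta\phi+F_{,\phi}(u)+\sigma\Delta\psi,\label{CH}\\
\pd_t\psi&=-z, & z&=\lambda(\Delta+\omega^2)^2(\psi-\tfrac12)+F_{,\psi}(u)+\sigma\Delta\phi,\label{SH}
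\end{align}
\end{subequations}
with homogeneous Neumann conditions for $\phi,\mu,\psi,\Delta\psi$ and the initial condition $u(0)=u_0$.

The main result of \cite{GLNS} gives existence and uniqueness for $u_0\in H^1\times H^2$ on convex or $C^{1,1}$ domains. For $\theta>0$, the term $F_{0,\phi}(u)$ is shown there to lie in $L^2$, but $F_{0,\psi}(u)$ is only controlled in $L^2(0,T;L^1(\Omega))$. The equation for $z$ is therefore replaced by a variational inequality, as in the work of Cherfils, Miranville and Peng \cite{CMP} on higher order Allen--Cahn equations. It remained undecided whether the solution actually solves \eqref{SH}. A second theorem in \cite{GLNS} bounds the distance between the logarithmic and the obstacle solution by $C\theta^{1/2}$. We prove the following.
\begin{itemize}
\item The problem is well posed on Lipschitz domains for measurable $\cK$-valued data, and solutions regularize instantly. The whole gradient $\nabla F_0(u)$ is bounded in $L^2$, uniformly in $\theta$. Equation \eqref{SH} holds up to a measure $\nu$ that is carried by a set of dimension less than $d$ (Theorem \ref{thm:main}).
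\item The deep quench error is $O(\theta|\ln\theta|)$, and this is optimal (Theorem \ref{thm:stab}).
\item For every choice of the parameters, $\nu\neq0$ for an open and dense set of data. Hence variational solutions are in general not distributional solutions (Theorem \ref{thm:generic}). The defect can also persist as $t\to\infty$ (Theorem \ref{thm:persist}).
\end{itemize}

Let us relate this to earlier work. That a subdifferential in a Sobolev space splits into an $L^1$ function and a singular measure goes back to Brezis \cite{Brezis72}. Schimperna and Paw\l ow \cite{SP} used this splitting for sixth order Cahn--Hilliard equations, and noted the lack of $L^p$ estimates for the singular term. Measure valued multipliers are familiar from the biharmonic obstacle problem, see \cite{CF,NO}. Miranville and Zelik \cite{MZ} showed that a logarithmic potential can force a solution to violate a dynamic boundary condition. In Theorem \ref{thm:generic} the equation fails inside the domain. Our $L^2$ estimate adapts the multiscale argument by which Bourgain \cite{Bourgain} bounded the dimension of harmonic measure. The square root rate for the deep quench limit also appears for Cahn--Hilliard systems, see \cite{CGSS}. Quantitative zero temperature limits for second order elliptic obstacle problems are studied in \cite{AS,KS}.

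Section \ref{sec:main} contains the setting and the statements. Theorems \ref{thm:main} and \ref{thm:stab} are proved in Section \ref{sec:analysis}, and the results on the occurrence of the defect in Section \ref{sec:defect}.

\section{Setting, main assumptions and results}\label{sec:main}

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $\mean{\cdot}$ for the mean value. Let $A=-\Delta$ be the Neumann Laplacian defined by the Dirichlet form on $H^1(\Omega)$. Let $W$ be its domain in $L^2(\Omega)$, with the graph norm, and let $\cN$ be its inverse on functionals of mean zero. On convex or $C^{1,1}$ domains, $W$ is the space of $H^2$ functions with vanishing normal derivative.

On a Lipschitz domain we use \cite[Prop.~3.6]{Nittka}: there is $\beta\in(0,1)$ such that any $w\in H^1(\Omega)$ with $(\nabla w,\nabla\chi)=(f,\chi)+(\mathbf f,\nabla\chi)$ for all $\chi\in H^1(\Omega)$ satisfies
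\[
\|w\|_{C^{0,\beta}(\Ob)}\le C(\|w\|+\|f\|+\|\mathbf f\|_{L^4}).
\]
Thus $W\hookrightarrow C^{0,\beta}(\Ob)$. Moreover, $W$ is dense in $C(\Ob)$. Indeed, if $w\in C^1(\Ob)$ and $\mathbf f_n\in C_c^\infty(\Omega)^d$ tends to $\nabla w$ in $L^4$, then $(1+A)^{-1}(w-\operatorname{div}\mathbf f_n)\to w$ uniformly.

For pairs $v=(\zeta,\eta)$ we use the Hilbert spaces
\[
\cV=H^1(\Omega)\times W,\qquad \cH=H^1(\Omega)^*\times L^2(\Omega),\qquad
\|v\|_\cH^2=\|\nabla\cN(\zeta-\mean\zeta)\|^2+\mean\zeta^2+\|\eta\|^2 .
\]
The phase space is $X_m=\{(\phi,\psi):\Omega\to\cK\text{ measurable},\ \mean\phi=m\}$. The resolvent $J_s=(1+sA)^{-1}$, $s>0$, preserves positivity, constants and mean values. By Jensen's inequality,
\begin{equation}\label{jensen}
J_sv\in X_m\cap\cV\quad\text{and}\quad\int_\Omega F_0(J_sv)\,dx\le\int_\Omega F_0(v)\,dx\qquad\text{for }v\in X_m .
\end{equation}
Finally, we set $G(u)=F_1(u)+\frac{\lambda\omega^4}2(\psi-\frac12)^2$ and
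\[
a(u,v)=\eps(\nabla\phi,\nabla\zeta)+\lambda(A\psi,A\eta)-2\lambda\omega^2(A\psi,\eta)-\sigma(A\psi,\zeta)-\sigma(\phi,A\eta),
\]
so that $E(u)=\frac12a(u,u)+\int_\Omega G(u)+F_0(u)\,dx$.

\subsection{Assumptions and main results}

\begin{enumerate}[label=(A\arabic*)]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain.
\item $\theta\in[0,1]$, $F_1\in C^1(\cK)$, and $F_1+\frac L2|\cdot|^2$ is convex for some $L\ge0$.
\item $u_0\in X_m$ for some $m\in(-1,1)$.
\end{enumerate}
Larger values of $\theta$ reduce to $\theta=1$ by rescaling the energy and time. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $\Omega,\eps,\lambda,\omega,\sigma$ and $F_1$. They never depend on $\theta$.

\begin{defn}[Variational solution]\label{def:var}
A triple $(u,\mu,z)$ is a variational solution if
\[
u\in C([0,\infty);\cH)\cap H^1_{\rm loc}((0,\infty);\cH),\qquad \mu\in L^2_{\rm loc}((0,\infty);H^1(\Omega)),\qquad u(0)=u_0,
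\]
and for a.e.\ $t>0$ we have $u\in X_m\cap\cV$, $\pd_t\phi=-A\mu$, $\pd_t\psi=-z$ and
\begin{equation}\label{VI}
a(u,v-u)+(\nabla G(u),v-u)+\int_\Omega F_0(v)-F_0(u)\,dx\ge(\mu,\zeta-\phi)+(z,\eta-\psi)
\end{equation}
for all $\cK$-valued $v=(\zeta,\eta)\in\cV$.
\end{defn}

Note that $\|\pd_tu\|_\cH^2=\|\nabla\mu\|^2+\|z\|^2$.

\begin{thm}[Well-posedness and regularity]\label{thm:main}
Under {\rm(A1)--(A3)} a variational solution exists. The functions $u$, $z$ and $\nabla\mu$ are unique, and so is $\mu$ if $\theta>0$. For a.e.\ $t>0$, every variational solution has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\phi\in W$ and $\Delta\psi\in H^1(\Omega)$. There are $\Xi\in L^2(\Omega)^2$, with $\Xi\in\pd F_0(u)$ a.e., and a finite signed measure $\nu$ on $\Ob$ such that
\begin{subequations}\label{strong}
\begin{alignat}{2}
\mu&=-\eps\Delta\phi+\Xi_1+F_{1,\phi}(u)+\sigma\Delta\psi&&\text{a.e.\ in }\Omega,\label{strong1}\\
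z&=\lambda(\Delta+\omega^2)^2(\psi-\tfrac12)+\Xi_2+F_{1,\psi}(u)+\sigma\Delta\phi-\nu\quad&&\text{in }W^*.\label{strong2}
\end{alignat}
\end{subequations}
If $\theta>0$, then $u$ lies in the interior of $\cK$ a.e.\ and $\Xi=\nabla F_0(u)$.
\item $\nu^+$ is concentrated on $\{\psi=0\}$ and $\nu^-$ on $\{\psi=1\}$. Both are concentrated on a set of Hausdorff dimension at most $s_d$, where $s_d<d$ depends only on $d$.
\item We have $\|\pd_tu(t)\|_\cH\le C(1+t^{-1})$ and
\begin{equation}\label{mainest}
\|\phi\|_W+\|\Delta\psi\|_{H^1}+\|\mu\|_{H^1}+\|\Xi\|+|\nu|(\Ob)\le\frac{C}{1-|m|}\big(1+\|\pd_tu\|_\cH\big).
\end{equation}
\item If $u_0\in\cV$, then $E(u(t))+\int_0^t\|\pd_tu\|_\cH^2\,ds=E(u_0)$. Hence the left-hand side of \eqref{mainest} is bounded in $L^2(0,T)$, uniformly in $\theta$.
\end{enumerate}
\end{thm}

In \eqref{strong2}, $\Delta^2\psi$ is the functional $\eta\mapsto(A\psi,A\eta)$, which encodes the last boundary condition. The \emph{defect measure} $\nu$ is the singular part of $\lambda\Delta^2\psi$, so it is determined by $\psi$.

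\begin{thm}[Continuous dependence and deep quench limit]\label{thm:stab}
Let $u_1,u_2$ be variational solutions with temperatures $\theta_1\ge\theta_2$ and mean values $m_1,m_2$. Put $\hat u=u_1-u_2$ and
\[
\vartheta=(\theta_1-\theta_2)(1+|\ln\theta_1|),
\]
with $\vartheta=0$ if $\theta_1=0$. For every $T>0$,
\begin{equation}\label{stab}
\sup_{[0,T]}\|\hat u\|_\cH^2+\int_0^T\|\hat u\|_\cV^2\,dt\le C(T)\Big(\|\hat u(0)\|_\cH^2+\vartheta^2+\frac{|m_1-m_2|}{1-\max_i|m_i|}\Big).
\end{equation}
In particular, the logarithmic and the obstacle solution with the same initial datum differ by at most $C(T)\,\theta(1+|\ln\theta|)$ in $C([0,T];\cH)\cap L^2(0,T;\cV)$.

The dependence on the temperatures is optimal. For \eqref{poly} with $g=0$ and $\gamma=\lambda\omega^4$, and for $u_1(0)=u_2(0)=(0,0)$, we have $\|\hat u(T)\|_\cH\ge c(T)\vartheta$ whenever $0\le\theta_2\le\theta_1\le1$.
\end{thm}

The next result shows that $\nu$ cannot be dropped from \eqref{strong2}.

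\begin{thm}[The defect is generic]\label{thm:generic}
Assume {\rm(A1)} and {\rm(A2)}, and let $|m|<1$ and $T>0$. Let $\mathcal D_\theta$ be the set of $u_0\in X_m$ for which $|\nu(t)|(\Omega)>0$ on a subset of $(0,T)$ of positive measure. Then $\mathcal D_\theta$ is open and dense in $X_m$ for the $L^2$ metric. Moreover, $\bigcap_{\theta\in[0,1]}\mathcal D_\theta$ contains a dense set of smooth data that are constant near $\pd\Omega$ and take values in a compact subset of the interior of $\cK$.
\end{thm}

At such times $\Delta^2\psi\notin L^1_{\rm loc}(\Omega)$, and $\psi$ attains the value $0$ or $1$. For $\theta>0$, equation \eqref{SH} then fails in the sense of distributions. The data we construct have a feature on a small length scale. The last theorem shows that the defect is also produced by the pattern forming instability itself.

\begin{thm}[The defect can persist]\label{thm:persist}
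Assume {\rm(A1)}. Let $\sigma=0$, and let $F_1$ be given by \eqref{poly} with $g=0$ and $0<\gamma<\lambda\omega^4$. Let $u_0=(0,\psi_0)\in X_0\cap\cV$ satisfy
\begin{equation}\label{unstable}
\lambda\|(\Delta+\omega^2)(\psi_0-\tfrac12)\|^2<\gamma\|\psi_0-\tfrac12\|^2 .
\end{equation}
Then there is $c_*>0$ such that, for every $\theta\in[0,c_*]$, we have $|\nu(t)|(\Ob)\ge c_*$ for a.e.\ sufficiently large $t$.
\end{thm}

Data satisfying \eqref{unstable} exist, arbitrarily close to $\frac12$, as soon as $A$ has an eigenvalue within distance less than $\sqrt{\gamma/\lambda}$ of $\omega^2$. This is the case for $\lambda=10^{-5}$, $\omega=100$ and $\gamma=500$ on the unit square, one of the parameter sets simulated in \cite{GLNS}.

\begin{remark}[Comparison with \cite{GLNS}]
The solutions of \cite{GLNS} satisfy \eqref{VI} by the convexity of $F_0$, first for $v$ with values in a compact subset of the interior of $\cK$ and then by continuity. So they coincide with ours. Three points in our statements differ from \cite[Thm.~2.1]{GLNS}. First, the semiconvexity in (A2) replaces the Lipschitz continuity of $\nabla F_1$, which is used in the uniqueness proof there. Second, some term involving $m_1-m_2$ is needed in \eqref{stab}, as constant data show. Third, for $\theta=0$ the mean of $\mu$ need not be unique: if $G_{,\psi}(0,1)<0$, then $u\equiv(0,1)$ is a solution for an interval of constants $\mu$.
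\end{remark}

\begin{remark}
We do not claim that $s_d$, or the power of $|m_1-m_2|$ in \eqref{stab}, is optimal.
\end{remark}

\section{Mathematical analysis}\label{sec:analysis}

\subsection{Existence of variational solutions}\label{sec:exist}

Young's inequality and $\|\zeta-\mean\zeta\|^2\le\|\nabla\cN(\zeta-\mean\zeta)\|\,\|\nabla\zeta\|$ give constants $c_0,\Lambda>0$ with
\begin{equation}\label{garding}
a(v,v)-L\|v\|^2\ge c_0\|v\|_\cV^2-\Lambda\|v\|_\cH^2\qquad\text{for all }v\in\cV .
\end{equation}
Hence $c\|v\|_\cV^2-C\le E(v)\le C(1+\|v\|_\cV^2)$ for $\cK$-valued $v$.

Consider the affine subspace $\{\mean\phi=m\}$ of $\cH$, with origin $\bar u=(m,0)$. On it, define $\Phi(v)=E(v)+\frac\Lambda2\|v-\bar u\|_\cH^2$ for $v\in X_m\cap\cV$, and $\Phi=+\infty$ otherwise. This functional is convex by \eqref{garding}. It is lower semicontinuous because its sublevel sets are bounded in $\cV$, which embeds compactly into $L^2(\Omega)^2$. By \eqref{jensen}, the closure of its domain contains $X_m$.

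We apply the theory of Lipschitz perturbations of subdifferential flows \cite[Thm.~3.6, Prop.~3.12 and Lemma~3.3]{Brezis73}. It gives a solution $u\in C([0,\infty);\cH)\cap H^1_{\rm loc}((0,\infty);\cH)$ of $\pd_tu+\pd\Phi(u)\ni\Lambda(u-\bar u)$ with $u(0)=u_0$. This solution satisfies
\begin{equation}\label{enid}
E(u(t))+\int_s^t\|\pd_tu\|_\cH^2=E(u(s))\qquad\text{for }0<s<t,
\end{equation}
and $s=0$ is allowed if $u_0\in\cV$.

For $\cK$-valued $v\in\cV$, let $\cG_t(v)$ be the left-hand side of \eqref{VI} plus $(\pd_tu,v-u)_\cH$. This is a convex function of $v$. Using the subgradient inequality at $u+s(v-u)$ and letting $s\downarrow0$, we find that $\cG_t(v)\ge0$ whenever $\mean\zeta=m$. If $\mean{\zeta_-}<m<\mean{\zeta_+}$, a convex combination of $v_-$ and $v_+$ has mean $m$. Therefore
\[
\frac{\cG_t(v_-)}{\mean{\zeta_-}-m}\le\frac{\cG_t(v_+)}{\mean{\zeta_+}-m}.
\]
Let $|\Omega|\bar\mu(t)$ be the infimum of the right-hand side over $v_+$. It is finite, since $v_\pm=(\pm1,0)$ are admissible. It is measurable in $t$, since $\cV$ is separable. Then $\cG_t(v)\ge|\Omega|\bar\mu(\mean\zeta-m)$ for all $\cK$-valued $v\in\cV$. This is \eqref{VI} with $\mu=\bar\mu-\cN\pd_t\phi$ and $z=-\pd_t\psi$.

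Choosing $v=(\pm1,0)$ in \eqref{VI} according to the sign of $\mean\mu$, and using \eqref{garding}, we obtain
\begin{equation}\label{meanmu}
\frac12\frac{d}{dt}\|u-\bar u\|_\cH^2+c_0\|u\|_\cV^2+|\Omega|(1-|m|)|\mean\mu|\le C .
\end{equation}
Since $u$ is bounded, this yields
\begin{equation}\label{meanmu2}
(1-|m|)|\mean\mu|\le C(1+\|\pd_tu\|_\cH),\qquad \int_0^T\|u\|_\cV^2+(1-|m|)|\mean\mu|\,dt\le C(1+T).
\end{equation}
In particular, $(u,\mu,z)$ is a variational solution. The derivation of \eqref{meanmu2} applies to every variational solution.

\subsection{Identification of the equations}\label{sec:ident}

In this subsection and the next, we take any variational solution and fix a time at which \eqref{VI} holds.

\begin{lem}\label{lem:reg}
We have $\phi\in W$, $A\psi\in H^1(\Omega)$, and
\begin{gather}
\|A\phi\|^2+\|\nabla A\psi\|^2\le C\big(1+\|\nabla\mu\|\|\nabla\phi\|+\|z\|\|A\psi\|+\|A\psi\|^2\big),\label{reg1}\\
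\|A\phi\|+\|A\psi\|_{H^1}\le C(1+\|\nabla\mu\|+\|z\|).\label{reg2}
\end{gather}
\end{lem}

\begin{proof}
We use the classical device of testing with the resolvent. Take $v=J_su=u-sAJ_su$ in \eqref{VI}. By \eqref{jensen},
\[
a(u,AJ_su)+(\nabla G(u),AJ_su)\le(\nabla\mu,\nabla J_s\phi)+(z,AJ_s\psi).
\]
The spectral theorem gives $(\nabla\phi,\nabla AJ_s\phi)\ge\|AJ_s\phi\|^2$ and $(A\psi,A^2J_s\psi)\ge\|\nabla AJ_s\psi\|^2$. The two coupling terms add up to $-2\sigma(A\psi,AJ_s\phi)$. Young's inequality and $s\to0$ give \eqref{reg1}. As $u$ is bounded, interpolation gives $\|\nabla\phi\|^2\le C\|A\phi\|$ and $\|A\psi\|\le C\|\nabla A\psi\|^{2/3}$. Inserting these into \eqref{reg1} proves \eqref{reg2}.
\end{proof}

We now eliminate $\phi$ from the inequality. Define
\begin{equation}\label{rqf}
\begin{aligned}
r&=\eps A\phi-\sigma A\psi+G_{,\phi}(u)-\mu, & q&=z+2\lambda\omega^2A\psi+\sigma A\phi-G_{,\psi}(u),\\
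\rho&=\theta\ln\big(2\cosh(r/\theta)\big), & f&=q-\rho,
\end{aligned}
\end{equation}
with $\rho=|r|$ if $\theta=0$. Since $0\le\rho\le|r|+\ln2$, Lemma \ref{lem:reg} gives
\begin{equation}\label{fbound}
\|r\|+\|\rho\|+\|f\|\le C(1+\|\mu\|_{H^1}+\|z\|).
\end{equation}
Let $k(s)=s\ln s+(1-s)\ln(1-s)$. Let $k_\theta=\theta k$ on $[0,1]$ and $k_\theta=+\infty$ elsewhere.

\begin{lem}\label{lem:meas}
There are $\xi\in L^1(\Omega)$ with $\xi\in\pd k_\theta(\psi)$ a.e., and a singular measure $\nu$ on $\Ob$ with $\nu^+$ concentrated on $\{\psi=0\}$ and $\nu^-$ on $\{\psi=1\}$, such that
\begin{gather}
\lambda(A\psi,A\eta)+\int_\Omega\xi\eta\,dx=(f,\eta)+\int_{\Ob}\eta\,d\nu\qquad\text{for all }\eta\in W,\label{scalar}\\
\|\psi\|_W^2+\|\xi\|_{L^1}+|\nu|(\Ob)\le C(1+\|f\|).\label{L1}
\end{gather}
Moreover, $\Xi:=(-r,\xi+\rho)$ belongs to $\pd F_0(u)$ a.e., and \eqref{strong} holds.
\end{lem}

\begin{proof}
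By Lemma \ref{lem:reg}, inequality \eqref{VI} can be written as
\begin{equation}\label{VI2}
(r,\zeta-\phi)+\lambda(A\psi,A(\eta-\psi))-(q,\eta-\psi)+\int_\Omega F_0(v)-F_0(u)\,dx\ge0 .
\end{equation}
Approximating $v$ by $J_sv$, we see that this holds for all $\cK$-valued $v\in L^2(\Omega)\times W$. For $\eta\in[0,1]$, an elementary computation gives
\begin{equation}\label{minzeta}
\min_{|\zeta|\le1-\eta}\{r\zeta+F_0(\zeta,\eta)\}=\theta k(\eta)-(1-\eta)\rho .
\end{equation}
The minimum is attained at $\zeta=-(1-\eta)\tanh(r/\theta)$, or at $\zeta=-(1-\eta)\operatorname{sign}r$ if $\theta=0$. We insert this $\zeta$ into \eqref{VI2}. The choice $\eta=\psi$ shows that $\phi$ attains the minimum \eqref{minzeta} for $\eta=\psi$ a.e. A general $\eta\in W$ with $0\le\eta\le1$ then gives
\begin{equation}\label{VI3}
\lambda(A\psi,A(\eta-\psi))+\theta\int_\Omega k(\eta)-k(\psi)\,dx\ge(f,\eta-\psi).
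\end{equation}

If $\theta>0$, we replace $\eta$ by $\psi+s(\eta-\psi)$, divide by $s$ and let $s\downarrow0$, using monotone convergence. For $\eta=\frac12$ this shows that $0<\psi<1$ a.e.\ and $k'(\psi)\in L^1(\Omega)$. For every $\theta\ge0$, it follows that the functional
\[
\mathcal T(\eta)=\lambda(A\psi,A\eta)+\int_\Omega(\theta k'(\psi)-f)\eta\,dx,
\]
in which $\theta k'(\psi)$ is omitted if $\theta=0$, satisfies $\mathcal T(\eta-\psi)\ge0$ for all $\eta\in W$ with $0\le\eta\le1$.

Taking $\eta=\frac12\pm\chi$ gives $|\mathcal T(\chi)|\le2\mathcal T(\frac12-\psi)\|\chi\|_{L^\infty}$. So $\mathcal T$ is represented by a measure $\tilde\nu$ on $\Ob$. By density, $\int(\eta-\psi)\,d\tilde\nu\ge0$ for all continuous $\eta$ with $0\le\eta\le1$. Minimizing over $\eta$ yields
\[
\int\psi\,d\tilde\nu^++\int(1-\psi)\,d\tilde\nu^-\le0 .
\]
Thus $\tilde\nu^+$ is concentrated on $\{\psi=0\}$ and $\tilde\nu^-$ on $\{\psi=1\}$. If $\theta>0$ these sets are Lebesgue null, and we set $\xi=\theta k'(\psi)$ and $\nu=\tilde\nu$. If $\theta=0$, we let $\tilde\nu=\nu-\xi\,dx$ be the Lebesgue decomposition. This proves \eqref{scalar}. Testing with $\eta=\psi-\frac12$ gives
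\[
\lambda\|A\psi\|^2+\int_\Omega|\xi||\psi-\tfrac12|\,dx+\tfrac12|\nu|(\Ob)\le\tfrac12\|f\|_{L^1}.
\]
Since $|\xi|\le\ln3$ where $|\psi-\frac12|\le\frac14$, we obtain \eqref{L1}.

Finally, by \eqref{minzeta} and $\xi\in\pd k_\theta(\psi)$, the point $u(x)$ minimizes $F_0(\zeta,\eta)+r\zeta-(\xi+\rho)\eta$ over $\cK$ for a.e.\ $x$. This means that $\Xi\in\pd F_0(u)$. The identities \eqref{strong} are the definition of $r$ and \eqref{scalar}.
\end{proof}

For $\theta>0$, the set $\pd F_0(u)$ is empty on $\pd\cK$ and equals $\{\nabla F_0(u)\}$ in the interior. So Theorem \ref{thm:main}(i) is proved once we know that $\xi\in L^2(\Omega)$. Note also that $\xi$ is measurable in $(x,t)$, because it is the a.e.\ limit of the averages of $f\,dx-\lambda\Delta^2\psi$ over small cubes.

\subsection{Uniform estimate of the singular term}\label{sec:L2}

For second order operators one bounds $\xi$ in $L^2$ by testing the equation with $\xi$. This does not work for $\Delta^2$. Instead we show that the set where $\psi$ is very small has very small measure. The argument follows the scheme of \cite{Bourgain}: in each cube, either the set misses a subcube, or $\Delta^2\psi$ is unevenly distributed. All cubes are half-open.

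\begin{lem}\label{lem:cube}
There are $N\in\mathbb N$ and $\kappa,\tau\in(0,1)$, depending only on $d$, with the following property. Let $P$ be a cube of side $\ell$ and let $0\le w\in C(\overline P)$. Suppose that $\Delta^2w=\fn+f$ in the interior of $P$, where $\fn\ge0$ is a finite measure on $P$ and $f\in L^1(P)$. Let $\varrho\ge0$ and $Y\subset\{w\le\varrho\}$. If
\begin{equation}\label{small}
\int_P|f|\,dx+\varrho\,\ell^{d-4}\le\kappa\,\fn(P),
\end{equation}
then the $N^d$ congruent subcubes $P'$ of $P$ satisfy
\begin{equation}\label{decay}
\sum_{P'\cap Y\ne\emptyset}\big(|P'|\,\fn(P')\big)^{1/2}\le\tau\big(|P|\,\fn(P)\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Constants in this proof depend only on $d$. By scaling we may assume that $P=[-\frac12,\frac12)^d$ and $\fn(P)=1$, so that $\|f\|_{L^1}+\varrho\le\kappa$. We take $N\ge16$ divisible by $8$. If some subcube misses $Y$, the Cauchy--Schwarz inequality bounds the sum by $(1-N^{-d})^{1/2}$. So assume that every subcube meets $Y$.

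The fundamental solution $\Gamma$ of $\Delta^2$ is a multiple of $|x|^2\ln|x|$ for $d=2$ and of $|x|$ for $d=3$. Hence $w_1=\Gamma*(\fn+f)$ satisfies $|w_1|+|\nabla w_1|\le C_0$ on $P$. The function $h=w-w_1+C_0$ is non-negative and biharmonic in the interior of $P$. Its mean over the ball $B_s$ about the origin is
\[
h(0)+\frac{s^2}{2(d+2)}\Delta h(0).
\]
Since $h(0)\ge0$, its mean over $B_{1/2}$ is at most four times its mean over $B_{1/4}$. Put $S=\sup_{B_{1/4}}w$. The interior estimate $\sup_{B_{3/8}}|\nabla h|\le C\|h\|_{L^1(B_{1/2})}$ now gives
\[
|\nabla w|\le C(1+S)\quad\text{in }B_{3/8}.
\]
Every point of $B_{1/4}$ is within distance $\sqrt d/N<\frac18$ of $Y$. Therefore $S\le\kappa+C(1+S)/N$, and $S\le C(\kappa+1/N)$ if $N$ is large.

The cube $P_0=[-\frac18,\frac18)^d$ is a union of subcubes, and its closure lies in $B_{1/4}$. Choose $\chi\in C_c^\infty(B_{1/4})$ with $0\le\chi\le1$ and $\chi=1$ on $P_0$. Then
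\[
\fn(P_0)\le\int w\,\Delta^2\chi-f\chi\,dx\le C(\kappa+1/N).
\]
We fix $N$ and $\kappa$ so that $\fn(P_0)\le|P_0|/4$. Applying the Cauchy--Schwarz inequality separately in $P_0$ and in $P\setminus P_0$, we bound the sum by
\[
\sqrt{|P_0|\,\fn(P_0)}+\sqrt{(1-|P_0|)(1-\fn(P_0))}\le1-\tfrac12\Big(\sqrt{|P_0|}-\sqrt{\fn(P_0)}\Big)^2\le1-\tfrac18|P_0|. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:L2}
The function $\xi$ of Lemma \ref{lem:meas} satisfies $\|\xi\|\le C(1+\|f\|)$. The measure $\nu$ is concentrated on a set of Hausdorff dimension at most $s_d:=\max\{d-1,\,d-|\ln\tau|/\ln N\}$.
\end{lem}

\begin{proof}
Equation \eqref{scalar} is symmetric under $(\psi,\xi,\nu,f)\mapsto(1-\psi,-\xi,-\nu,-f)$. So it suffices to work in $U=\{x\in\Omega:\psi(x)<\frac12\}$, and to note that $\pd\Omega$ has dimension $d-1$. In $U$, the function $w=\lambda\psi$ solves
\[
\Delta^2w=\fn+f,\qquad \fn:=(\nu-\xi\,dx)|_U\ge0 .
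\]
Let $\cP_j$ be the standard grid of cubes of side $N^{-j}$. Let $Y\subset\{w\le\varrho\}$. Suppose that, for $j_0\le j\le j_1$, every $P\in\cP_j$ meeting $Y$ satisfies $\overline P\subset U$ and \eqref{small}. Iterating \eqref{decay}, and using the Cauchy--Schwarz inequality at level $j_0$, we get
\begin{equation}\label{iter}
\sum_{P\in\cP_{j_1},\ P\cap Y\neq\emptyset}\big(|P|\,\fn(P)\big)^{1/2}\le\tau^{j_1-j_0}\big(|\Omega|\,\fn(U)\big)^{1/2}.
\end{equation}

\emph{Step 1: the dimension of $\nu$.} Let $Y_n$ be the set of $x\in\Omega$ with $\psi(x)=0$ such that, for all $j\ge n$, the cube $P\in\cP_j$ containing $x$ satisfies
\[
\overline P\subset U,\qquad\int_P|f|\,dx\le\kappa\,\fn(P),\qquad|P|\le n\,\fn(P).
\]
By \eqref{iter} with $\varrho=0$, at most $C_n\tau^jN^{jd}$ cubes of $\cP_j$ meet $Y_n$, where $C_n$ does not depend on $j$. Hence $\bigcup_nY_n$ has Hausdorff dimension at most $s_d$. Since $\nu$ is singular, differentiation of measures along the grids shows that $\fn(P)/\int_P(1+|f|)\,dx\to\infty$ at $\nu^+$-a.e.\ point of $\Omega$. All these points belong to $\bigcup_nY_n$.

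\emph{Step 2: the estimate for $\theta=0$.} In $U$, the function $\xi$ vanishes outside $\{\psi=0\}$. By Lebesgue differentiation, a.e.\ point of $U$ with $\kappa|\xi|>|f|$ belongs to $\bigcup_nY_n$, which is a null set. Thus $|\xi|\le|f|/\kappa$ a.e.\ in $U$.

\emph{Step 3: the estimate for $\theta>0$.} Put $D=(3+\|f\|)/\theta\ge3$. By \eqref{L1},
\[
\|\psi\|_{C^{0,\beta}}+\fn(U)\le CD .
\]
Extend $f$ by zero, and let $f^*(x)$ be the supremum of the averages of $|f|$ over the grid cubes containing $x$. Doob's maximal inequality gives $\|f^*\|\le2\|f\|$. Let $M\ge C_1\ln D$, where $C_1$ is a large constant, and set
\[
Y=\Big\{x\in\Omega:\ \psi(x)\le e^{-M},\quad f^*(x)\le\frac{\kappa\beta}{40}\theta M,\quad\operatorname{dist}(x,\pd\Omega)>2e^{-M/10}\Big\}.
\]
Let $P$ be a grid cube of side $\ell\in[e^{-M/5},e^{-M/10}]$ that meets $Y$. Then $\overline P\subset\Omega$. If $C_1$ is large, we have on $\overline P$
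\[
\psi\le e^{-M}+CDe^{-\beta M/10}\le\tfrac12e^{-\beta M/20}.
\]
So $\overline P\subset U$. Since $-\xi=\theta\ln\frac{1-\psi}\psi$, it also follows that
\begin{equation}\label{lower}
\fn(P)\ge\frac\beta{20}\theta M|P| .
\end{equation}
The bound on $f^*$ now gives $\int_P|f|\,dx\le\frac\kappa2\fn(P)$. With $\varrho=\lambda e^{-M}$ we have
\[
\varrho\,\ell^{d-4}\le\lambda e^{-M/5}|P|\le\tfrac\kappa2\fn(P)
\]
for large $C_1$, because $\theta\ge1/D$. Hence \eqref{small} holds, and \eqref{iter} applies with $j_1-j_0\ge M/(10\ln N)-2$. Combining it with \eqref{lower}, we obtain
\[
|Y|\le C\Big(\frac{\fn(U)}{\theta M}\Big)^{1/2}\tau^{M/(10\ln N)}\le CD\,\tau^{M/(10\ln N)}\le Ce^{-cM},
\]
again for large $C_1$. The boundary strip excluded from $Y$ has measure at most $Ce^{-M/10}$. Therefore
\begin{equation}\label{sublevel}
|\{\psi\le e^{-M}\}|\le|\{f^*>c\,\theta M\}|+Ce^{-cM}\qquad\text{for all }M\ge C_1\ln D .
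\end{equation}
We multiply by $2\theta^2M$ and integrate in $M$, using the bound $|\Omega|$ for $M<C_1\ln D$. This gives
\[
\|\theta\ln\psi\|^2\le C(\theta\ln D)^2+C\|f^*\|^2+C\le C(1+\|f\|)^2 ,
\]
since $\theta\ln(1/\theta)\le1$. As $|\xi|\le\theta|\ln\psi|$ in $U$, the proof is complete.
\end{proof}

Lemmas \ref{lem:reg}, \ref{lem:meas} and \ref{lem:L2}, together with \eqref{meanmu2} and \eqref{fbound}, prove parts (i) and (ii) of Theorem \ref{thm:main}. They also prove \eqref{mainest}, and the same bound for $\|f\|$ and $\|\xi\|$.

\subsection{Continuous dependence and uniqueness}\label{sec:cts}

We prove \eqref{stab}. A hat denotes the difference of the quantities belonging to $u_1$ and $u_2$. The main point is the pointwise inequality
\begin{equation}\label{mono}
\hat\Xi\cdot\hat u\ge-C\vartheta|\hat u|-3\vartheta^2 .
\end{equation}
For $\theta_1=\theta_2$ this is the monotonicity of $\pd F_0$. Let $\theta_1>\theta_2$, and put $x_i=p_i(u_1)$ and $y_i=p_i(u_2)$. Since $\sum_i(x_i-y_i)=0$,
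\[
\hat\Xi\cdot\hat u\ge\sum_{i=1}^3I(x_i,y_i),\qquad I(x,y)=(\theta_1\ln x-\theta_2\ln y)(x-y).
\]
If $\theta_2=0$, we read $\theta_2\ln y$ as $0$ and use that elements of $\pd F_0(u_2)$ are outer normals to $\cK$.

For $x\le y$ we have $I\ge0$. For $x>y$, put $b=x-y\le x$, $s=x/\theta_1$ and $\hat\theta=\theta_1-\theta_2$. We use $\ln x-\ln y\ge b/x$ and $|\ln x|\le|\ln\theta_1|+\ln^+(1/s)$ to get
\[
I\ge\theta_2\frac{b^2}x-\hat\theta b|\ln x|\ge\frac{b^2}s-\hat\theta b\ln^+\frac1s-\hat\theta b(1+|\ln\theta_1|)\ge-\frac{\hat\theta^2}4s\Big(\ln^+\frac1s\Big)^2-\vartheta b\ge-\vartheta^2-\vartheta b .
\]
This proves \eqref{mono}.

By Theorem \ref{thm:main}(ii), $\int\hat\psi\,d\nu_1\le0\le\int\hat\psi\,d\nu_2$. We test the difference of the equations \eqref{strong} with $\hat u$ and use (A2). This gives
\[
a(\hat u,\hat u)-L\|\hat u\|^2+(\hat\Xi,\hat u)\le(\hat\mu,\hat\phi)+(\hat z,\hat\psi)=-\frac12\frac d{dt}\|\hat u\|_\cH^2+|\Omega|(m_1-m_2)\mean{\hat\mu}.
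\]
With \eqref{garding}, \eqref{mono} and Young's inequality we arrive at
\begin{equation}\label{diffineq}
\frac12\frac d{dt}\|\hat u\|_\cH^2+\frac{c_0}2\|\hat u\|_\cV^2\le\Lambda\|\hat u\|_\cH^2+C\vartheta^2+|\Omega||m_1-m_2|\big(|\mean{\mu_1}|+|\mean{\mu_2}|\big).
\end{equation}
Gronwall's inequality and the second bound in \eqref{meanmu2} give \eqref{stab}. In particular $u$ is unique, and with it $z$ and $\nabla\mu$. For $\theta>0$, \eqref{strong1} determines $\mu$. By uniqueness, every variational solution satisfies \eqref{enid}, which proves Theorem \ref{thm:main}(iv).

It remains to bound $\pd_tu$. Applying \eqref{diffineq} to $u$ and its translates in time gives
\begin{equation}\label{almostmono}
\|\pd_tu(t)\|_\cH\le e^{\Lambda(t-s)}\|\pd_tu(s)\|_\cH\qquad\text{for a.e.\ }0<s<t .
\end{equation}
Let $t\le1$. By \eqref{meanmu2} there is $s\in(0,t/2)$ with $E(u(s))\le C/t$. Then \eqref{enid} gives $\int_{t/2}^t\|\pd_tu\|_\cH^2\le C/t$, and \eqref{almostmono} gives $\|\pd_tu(t)\|_\cH\le C/t$. The constant does not depend on the datum, so for $t>1$ we may restart the solution at a time in $(t-1,t-\frac12)$. This completes the proof of Theorem \ref{thm:main}. \qed

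\subsection{Optimality of the deep quench rate}

Let $g=0$ and $\gamma=\lambda\omega^4$ in \eqref{poly}, so that $\nabla G(0,\psi)=0$. The solution with $u_0=(0,0)$ is constant in space. It is given by $\phi=\mu=0$ and $\psi=Z(\theta t)$, where
\[
Z'=\ln\frac{1-Z}{2Z},\qquad Z(0)=0 .
\]
This includes the case $\theta=0$. The function $Z$ is strictly increasing and concave, with values in $[0,\frac13)$. As $s\to0$,
\[
s=\int_0^{Z(s)}\Big(\ln\frac{1-y}{2y}\Big)^{-1}dy\sim\frac{Z(s)}{|\ln Z(s)|},\qquad\text{hence}\qquad Z'(s)\sim|\ln Z(s)|\sim|\ln s| .
\]
By concavity,
\[
Z(\theta_1T)-Z(\theta_2T)\ge T(\theta_1-\theta_2)Z'(\theta_1T)\ge c(T)\vartheta .
\]
This completes the proof of Theorem \ref{thm:stab}. \qed

\begin{remark}
The logarithm disappears under a quantitative strict complementarity condition. For an obstacle solution $u_2$, write $\Xi=-\sum_i\pi_i\nabla p_i$ with $\pi_i\ge0$ and $\pi_i\,p_i(u_2)=0$. If $\ln(p_i(u_2)+\pi_i)\in L^2(\Omega\times(0,T))$ for $i=1,2,3$, then the deep quench error is $O(\theta)$. To see this, replace \eqref{mono} by the sum over $i$ of
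\[
(\theta\ln x+\pi)(x-y)\ge-\theta|\ln(y+\pi)|\,|x-y|-\theta^2 ,
\]
with $x=x_i$, $y=y_i$ and $\pi=\pi_i$. For $y>0$ this follows from the monotonicity of $\ln$. For $y=0$ it follows from $x(\theta\ln x+\pi+\theta|\ln\pi|)\ge-\theta e^{-\pi/\theta-|\ln\pi|}\ge-\theta^2$.
\end{remark}

\section{Occurrence of the defect measure}\label{sec:defect}

Both proofs rest on the same observation. If $\nu$ vanishes, Lemma \ref{lem:L2} bounds $\psi$ in $H^4_{\rm loc}$, uniformly in $\theta$. On the other hand, the weak derivatives of a Sobolev function vanish a.e.\ on each of its level sets. In this section, constants may also depend on $m$ and on the functions fixed in the proofs.

\subsection{Proof of Theorem \ref{thm:generic}}

\emph{Openness.} Let $u_0^n\in X_m\setminus\mathcal D_\theta$ converge to $u_0$ in $L^2$. By \eqref{scalar} and Theorem \ref{thm:main}(iii), $\Delta^2\psi^n$ is bounded in $L^2(\Omega\times(t_0,T))$ for every $t_0>0$. By \eqref{stab}, $\psi^n\to\psi$ in $C([0,T];L^2(\Omega))$. Hence $\Delta^2\psi(t)\in L^2(\Omega)$ for a.e.\ $t\in(0,T)$. Its singular part $\nu(t)|_\Omega$ therefore vanishes, and $u_0\notin\mathcal D_\theta$.

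\emph{Construction of the data.} Fix $b>0$ such that $(m,b)$ is an interior point of $\cK$. Consider the smooth $v_0\in X_m$ that take values in the interior of $\cK$ and equal $(m,b)$ near $\pd\Omega$. They are dense in $X_m$: one contracts a given datum towards $(m,b)$, replaces it by $(m,b)$ near $\pd\Omega$, mollifies, and corrects the mean. Fix such a $v_0$, and a point $x_0\in\Omega$ near which $v_0=(m,b)$.

Choose $\Psi_1\in C^\infty(\R^d)$ with $0\le\Psi_1\le b$, equal to $|y|^4$ near $0$ and to $b$ outside a ball. Since $\Delta^2|y|^4>0$, there is $S>0$ with $(e^{-S\lambda\Delta^2}\Psi_1)(0)<0$. Let $\Psi_0$ be a convex combination of $\Psi_1$ and $b$ so close to $\Psi_1$ that
\begin{equation}\label{negative}
0<\Psi_0\le b,\qquad(e^{-S\lambda\Delta^2}\Psi_0)(0)<0 .
\end{equation}
For small $\ell>0$, put
\[
u_0^\ell=v_0+\Big(0,\ \Psi_0\Big(\frac{\,\cdot-x_0}\ell\Big)-b\Big).
\]
This is a smooth element of $X_m$ with values in a compact subset of the interior of $\cK$, and $u_0^\ell\to v_0$ in $L^2$ as $\ell\to0$. We claim that $u_0^\ell\in\mathcal D_\theta$ for all $\theta\in[0,1]$ if $\ell$ is small. Suppose not. Then there are a sequence $\ell\to0$ and temperatures $\theta_\ell$ for which $\nu(t)|_\Omega=0$ for a.e.\ $t\in I_\ell=(0,S\ell^4)$.

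\emph{Estimates.} Since $d\le3$, we have $E(u_0^\ell)\le C\ell^{d-4}$. By the energy identity, \eqref{mainest} and Lemma \ref{lem:L2},
\begin{equation}\label{blow1}
\sup_{I_\ell}\|u\|_\cV^2+\int_{I_\ell}\|\mu\|_{H^1}^2+\|\pd_t\psi\|^2+\|\xi\|^2\,dt\le C\ell^{d-4}.
\end{equation}
Integrating \eqref{reg1} over $I_\ell$, which has length $S\ell^4$, gives
\[
\int_{I_\ell}\|A\phi\|^2+\|A\psi\|^2\,dt\le C\ell^{d-2}.
\]
In $\Omega\times I_\ell$, equation \eqref{scalar} reads $\pd_t\psi+\lambda\Delta^2\psi+\xi=f-z$. By \eqref{rqf},
\[
|f-z|\le C(1+|A\phi|+|A\psi|+|\mu|).
\]
For any ball $B\subset\Omega$ we have $\|\mu\|_{L^2(B)}^2\le C|B|^{2/3}\|\mu\|_{H^1}^2$. Hence, for every fixed $R$,
\begin{equation}\label{blow2}
\int_{I_\ell}\int_{B_{R\ell}(x_0)}|f-z|^2\,dx\,dt=o(\ell^{d-4}).
\end{equation}

\emph{Passing to the limit.} Put $\Psi^\ell(y,s)=\psi(x_0+\ell y,\ell^4s)$ and $\xi^\ell(y,s)=\ell^4\xi(x_0+\ell y,\ell^4s)$. By \eqref{blow1}, the functions $\pd_s\Psi^\ell$ and $\xi^\ell$ are bounded in $L^2(B_R\times(0,S))$. By \eqref{blow2},
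\[
\pd_s\Psi^\ell+\lambda\Delta^2\Psi^\ell+\xi^\ell\to0\quad\text{in }L^2(B_R\times(0,S)).
\]
Since $0\le\Psi^\ell\le1$, interior elliptic estimates bound $\Psi^\ell$ in $L^2(0,S;H^4(B_{R/2}))$. Along a subsequence, $\Psi^\ell\to\Psi$ a.e., and $\xi^\ell\to\xi^0$ weakly in each $L^2(B_R\times(0,S))$. The limit satisfies $\Psi\in L^2(0,S;H^4_{\rm loc})\cap H^1(0,S;L^2_{\rm loc})$ and
\[
\pd_s\Psi+\lambda\Delta^2\Psi+\xi^0=0\quad\text{a.e.\ in }\R^d\times(0,S),\qquad0\le\Psi\le1,\qquad\Psi(\cdot,0)=\Psi_0 .
\]
Wherever $0<\Psi^\ell<1$, we have $|\xi^\ell|\le\ell^4|k'(\Psi^\ell)|$. So $\xi^\ell\to0$ a.e.\ on $\{0<\Psi<1\}$, and $\xi^0=0$ there. On the level sets $\{\Psi=0\}$ and $\{\Psi=1\}$, both $\pd_s\Psi$ and $\Delta^2\Psi$ vanish a.e., so $\xi^0=0$ there as well.

Thus $\Psi$ is a bounded solution of $\pd_s\Psi+\lambda\Delta^2\Psi=0$. Testing with Schwartz class solutions of the adjoint equation gives $\Psi=e^{-s\lambda\Delta^2}\Psi_0$. By \eqref{negative}, this function is negative near $(0,S)$, which contradicts $\Psi\ge0$. \qed

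\subsection{Proof of Theorem \ref{thm:persist}}

The problem is invariant under $(\phi,\mu)\mapsto(-\phi,-\mu)$. By uniqueness $\phi\equiv0$. Averaging \eqref{VI} for $\mu$ and $-\mu$ shows that we may take $\mu=0$, which does not affect $\nu$. Then $r=0$, and $y=\psi-\frac12$ satisfies
\begin{equation}\label{scalarSH}
\lambda(A-\omega^2)^2y-\gamma y+\xi+\theta\ln2=z+\nu\quad\text{in }W^*.
\end{equation}
Let $e(y)=\frac\lambda2\|(A-\omega^2)y\|^2-\frac\gamma2\|y\|^2$. By \eqref{unstable}, $e_0:=e(\psi_0-\frac12)<0$. Since $-\theta\ln3\le F_0\le0$ on $\cK$, the energy identity gives
\[
e(y(t))\le e_0+\theta|\Omega|\ln3 .
\]
For each $\theta$, \eqref{enid} and \eqref{almostmono} show that $\|z(t)\|\to0$ as $t\to\infty$ outside a null set of times.

If the theorem is false, we can therefore choose $\theta_n\to0$ and times $t_n$ at which the corresponding quantities satisfy $\|z_n\|+|\nu_n|(\Ob)\to0$. By Lemmas \ref{lem:reg} and \ref{lem:L2}, along a subsequence $y_n\to y$ in $W$, hence uniformly, and $\xi_n\to\xi$ weakly in $L^2(\Omega)$. The limit satisfies
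\[
\lambda(A-\omega^2)^2y-\gamma y+\xi=0\quad\text{in }W^*,\qquad e(y)\le e_0<0 .
\]
Moreover, $\xi y\ge0$ a.e., and $\xi=0$ a.e.\ on $\{|y|<\frac12\}$.

The equation gives $y\in H^4_{\rm loc}(\Omega)$. So on $\{|y|=\frac12\}$ it reduces a.e.\ to $\xi=-(\lambda\omega^4-\gamma)y$. Since $\gamma<\lambda\omega^4$ and $\xi y\ge0$, this set is null. Hence $\xi=0$, and testing the equation with $y$ gives $e(y)=0$. This is a contradiction. \qed

\end{document}
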